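\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\MH}{\operatorname{MH}}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\TA}{\mathbb{A}}
\newcommand{\TD}{\mathbb{D}}
\newcommand{\TE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
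\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\spe}{\mathrm{sp}}

\title{On the singularities and the cohomology\\ of varieties associated with trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton attached affine varieties to finite trees, using the
  exchange relations of cluster algebras. Their singularities are
  determined here for every tree and all values of the coefficients.
  Their mixed Hodge polynomial is then computed by an explicit
  recursion along the tree, and their integral cohomology is shown to
  be torsion-free. This is done for all trees with versal
  coefficients, and for a class of generic fibers which includes all
  unimodal and all star-shaped trees. The Hodge numbers conjectured by
  Chapoton in type $\TA$ follow.
\end{abstract}

\tableofcontents

\section*{Introduction}

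A cluster algebra with an acyclic quiver is presented by one exchange
relation for each vertex \cite{bfz}. When the quiver is a tree $T$,
Chapoton \cite{chapoton} used this presentation to define varieties
$X_T^\varphi$, in which each coefficient is either a variable (the
versal case) or a generic constant. He proved that they are smooth
and counted their points over finite fields. He also computed their
cohomology for a few families of trees, and made a conjecture for the
generic fibers of type $\TA$.

Both questions have been taken up since. Acyclic cluster varieties of
full rank are smooth by Muller \cite{muller}. The singularities of
the fibers were classified in finite type by Benito, Faber, Mourtada
and Schober \cite{bfms1,bfms2}, and for star-shaped trees by Faber
and Schober \cite{fs}. These authors work in any characteristic,
whereas the present article stays over $\CC$.

On the cohomological side, Lam and Speyer proved the curious Lefschetz
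property and described the part of highest weight \cite{ls1}. For
acyclic cluster varieties of really full rank, a class which contains
the versal varieties, they constructed a finite complex computing the
cohomology \cite{ls2}. Its size is exponential in the number of
vertices. They deduced from it a vanishing theorem, the part of type
$(a,a)$ for $a\le 3$, and the case of stars. Further vanishing results
are due to Hlavinka \cite{hlavinka}, and the cohomology ring in type
$\TA$ with a variable coefficient was studied by Scroggin
\cite{scroggin}. To our knowledge, no formula was available for the
Betti numbers of an arbitrary tree.

The present article contains two results. The first one (Theorem
\ref{main_sing}) gives a local model at every point, for every tree
and all coefficients. It replaces the smoothness theorem
\cite[Th.~3.1]{chapoton} by a necessary and sufficient condition. The
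second and principal one (Theorem \ref{main_cohom}) computes all the
mixed Hodge numbers, with a bounded number of operations on
polynomials for each vertex and edge, and shows that the integral
cohomology has no torsion. It applies to every tree in the versal
case, hence gives the mixed Hodge numbers of every cluster variety of
really full rank whose quiver is a tree. It also applies to the
generic fibers of all unimodal trees and all star-shaped trees.

Not all generic fibers are covered. When there are two circuits (in
the sense of \S\ref{sec_circuits}) with disjoint supports, we only
obtain a finite complex computing the cohomology, and no recursion.

\medskip

Section 1 introduces circuits, and section 2 deals with
singularities. Section 3 sets up the complex and states the
recursion. Section 4 contains the linear algebra on which the proof
rests, and section 5 carries out the induction. Examples, including
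the conjecture in type $\TA$, are in section 6.

\medskip

Some ingredients are borrowed. The stratification by independent sets
comes from \cite{chapoton}. The complex of \S\ref{sec_complex} is
that of \cite{ls2}, extended to smooth fibers. Proposition
\ref{product_good} is modelled on a classical fact about the exterior
algebra on two generators: a tensor product of two syzygies of the
trivial module is the sum of a syzygy and a free module. Recursions on
trees were known for the number of points \cite{chapoton} and for the
HOMFLY polynomial \cite{schwartz}. These invariants are alternating
sums, and the task here is to find the ranks of the connecting maps.

\section{Combinatorics of trees}

\subsection{Circuits}
\label{sec_circuits}

Let $T$ be a finite tree and let $F$ be a set of vertices of $T$. Let
$\widetilde T$ be obtained by attaching a new leaf $i^*$ to every
$i\in F$. These new leaves are called \textbf{frozen}. Adjacency is
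written $i-j$. Let $L$ be the free abelian group with basis
$(\omega_j)_{j\in\widetilde T}$, and let
\[
  \beta_i=\sum_{j-i}\omega_j \qquad (i\in T).
\]

A \textbf{circuit} is a non-empty set $\Sigma\subset T$ of pairwise
non-adjacent vertices such that
\begin{itemize}
\item every vertex of $\widetilde T$ has $0$ or $2$ neighbors in $\Sigma$,
\item any two elements of $\Sigma$ are linked by a sequence in
  $\Sigma$ whose consecutive terms have a common neighbor.
\end{itemize}
In particular, $\Sigma$ does not meet $F$. The \textbf{support} of
$\Sigma$ is the subtree formed by $\Sigma$ and its neighbors. There
are signs $(\epsilon_i)_{i\in\Sigma}$, unique up to a global sign,
which are opposite on any two elements with a common neighbor.

These definitions and the next lemma remain valid if several frozen
leaves are attached to one vertex.

\begin{lemma}
  \label{matroid}
  Let $\kk$ be a field and $I\subset T$. The $\beta_i$ for $i\in I$
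  are linearly dependent in $L\otimes\kk$ if and only if $I$ contains
  a circuit. The relations supported on a circuit are the multiples of
  $\sum\epsilon_i\beta_i=0$. The subgroup of $L$ spanned by any family
  of $\beta_i$ is saturated.
\end{lemma}
\begin{proof}
  The statement about relations on a circuit is immediate. Let
  $\sum\lambda_i\beta_i=0$ with $\lambda_{i_0}\neq0$. Root
  $\widetilde T$ at $i_0$ and select $i_0$. If $i$ is selected and $j$
  is a child of $i$, the coefficient of $\omega_j$ shows that $\lambda$
  is non-zero on some child of $j$. Select one such child, and
  continue. The selected vertices form a circuit. The rank of a family
  of $\beta_i$ is therefore the same over all fields, which gives the
  last statement.
\end{proof}

\subsection{Centered trees}

The pair $(T,F)$ is \textbf{centered} if some vertex $o$ of $T$,
called a center, belongs to the support of every circuit. This holds
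in particular if there is no circuit, for example if $F=T$.

Let us relate this to \cite{chapoton}, whose terminology is used in
this subsection. A vertex is red if some maximum matching misses it,
and the neighbors of red vertices are green. The red-green components
are formed by the edges with a red end. A function $\varphi$ declares
each of them generic or versal. Fix a maximum matching, and let
$F_\varphi$ be the set of its uncovered vertices in the versal
components.

\begin{lemma}
  \label{centered}
  Every circuit of $(T,F_\varphi)$ is an admissible set of red
  vertices in a generic component. The pair $(T,F_\varphi)$ is centered
  in each of the following cases:
  \begin{itemize}
  \item[(a)] there is no generic component;
  \item[(b)] there is only one generic component, and at most one of
    its green vertices has more than two red neighbors, as happens
    when $T$ is unimodal;
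  \item[(c)] $T$ has at most one vertex of valency at least $3$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $\Sigma$ be a circuit and $\Gamma$ its set of neighbors.
  Counting the edges of the support gives $\#\Gamma=\#\Sigma-1$. Given
  $i\in\Sigma$, match each vertex of $\Gamma$ with its neighbor in
  $\Sigma$ farther from $i$. In a maximum matching, replace the edges
  meeting $\Gamma$ by these ones. The result is a maximum matching
  which misses $i$. So $\Sigma$ is red, and is an admissible set in
  one component. As $\#\Gamma<\#\Sigma$, every matching misses a vertex
  of $\Sigma$. As $\Sigma$ avoids $F_\varphi$, this component is
  generic. This also proves (a).

  In case (b), let $o$ be the exceptional green vertex, or any vertex
  of the component if there is none. A support avoiding $o$ would be
  closed under adjacency in the component, which is absurd. A unimodal
  tree has one component, with $n+1$ red and $n$ green vertices for
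  some $n$. This component has $2n$ edges, so every green vertex has
  exactly two red neighbors.

  In case (c), let $o$ have maximal valency. If a support avoids $o$,
  its vertex nearest to $o$ lies in $\Gamma$ and has valency at least
  $3$, which is impossible.
\end{proof}

\section{Affine varieties and their singularities}

Fix constants $\alpha_i\in\CC^*$ for $i\in T\setminus F$. For $i\in F$,
let $\alpha_i=x_{i^*}$ be an invertible variable. Let $X$ be the
complex affine scheme defined by
\begin{equation}
  x_ix_i'=1+y_i,\qquad y_i=\alpha_i\prod_{j\in T,\ j-i}x_j\qquad(i\in T).
\end{equation}
The varieties $X_T^\varphi$ of \cite{chapoton} are instances of this
with $F=F_\varphi$. A circuit $\Sigma$ is \textbf{resonant} if
\[
  \prod_{i\in\Sigma}\alpha_i^{\epsilon_i}=(-1)^{\#\Sigma}.
\]

\begin{theorem}
  \label{main_sing}
  Let $T$, $F$ and $\alpha$ be arbitrary.
  \begin{itemize}
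  \item[(a)] Let $\xi\in X$ and $I=\{i\mid x_i(\xi)=0\}$. The analytic
    germ of $X$ at $\xi$ is the product of a smooth germ and of the
    germ at $u=0$, $u'=(x'_i(\xi))_{i\in I}$ of
    \[
      \Big\{(u,u')\in\CC^I\times\CC^I\ \Big|\ \sum_{i\in I}\lambda_iu_iu_i'=0
      \text{ whenever }\sum_{i\in I}\lambda_i\beta_i=0\Big\}.
    \]
  \item[(b)] The singular locus of $X$ is the union, over the resonant
    circuits $\Sigma$, of the sets
    $\{x_i=x_i'=0\text{ for all }i\in\Sigma\}$. None of these sets is
    empty.
  \end{itemize}
  In particular, $X$ is smooth if and only if no circuit is resonant.
\end{theorem}
\begin{proof}
  One has $y_i(\xi)=-1$ for $i\in I$, so $I$ is an independent set. On
  the open set where $x_j\neq0$ for all $j\notin I$, the variables
  $x'_j$ for $j\notin I$ can be eliminated. Let $G$ be the torus with
  coordinates $(x_j)_{j\in\widetilde T\setminus I}$. Up to a constant,
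  $y_i$ is the character $\beta_i$ of $G$. By saturation (Lemma
  \ref{matroid}), the map $y:G\to(\CC^*)^I$ is a trivial bundle over
  its image, with a torus as fiber. The image is a translated subtorus
  containing $(-1,\dots,-1)$. The open set is therefore the product of
  a torus and of
  \begin{equation}
    \label{chart}
    \Big\{(x_i,x'_i)_{i\in I}\ \Big|\ x_ix'_i\neq1,\ \
    \prod_{i\in I}(1-x_ix'_i)^{\lambda_i}=1\text{ for all }\lambda\Big\},
  \end{equation}
  where $\lambda$ runs over the integral relations between the
  $\beta_i$, $i\in I$. Near $\xi$, take logarithms and use the
  coordinates $u'_i=x'_i$ and $u_i=-\log(1-x_ix'_i)/x'_i$. This gives
  (a).

  The model in (a) is the inverse image of a linear subspace under the
  flat map $(u,u')\mapsto(u_iu'_i)_i$, so it is a complete
  intersection. It is singular at $\xi$ exactly when
  $\sum\lambda_ix'_i(\xi)\,du_i=0$ for some non-zero relation
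  $\lambda$. By Lemma \ref{matroid}, this means that $x_i$ and $x'_i$
  vanish at $\xi$ along some circuit. Since
  $\prod y_i^{\epsilon_i}=\prod\alpha_i^{\epsilon_i}$, every circuit
  contained in $I$ is resonant. Conversely, if $\Sigma$ is resonant,
  the equations $y_i=-1$ for $i\in\Sigma$ have a solution in the torus
  $G$ attached to $\Sigma$. One completes it by $x_i=x'_i=0$ for
  $i\in\Sigma$.
\end{proof}

\begin{remark}
  By Lemma \ref{centered}, this contains \cite[Th.~3.1]{chapoton}. The
  genericity condition used there has one inequality for every
  admissible set. Those for the admissible sets which are not circuits
  can be dropped, and those for the circuits cannot.
\end{remark}

\section{Cohomology: general setting and main result}

From now on, $X$ is smooth. For a finite-dimensional bigraded space
$V$, let
\[
  [V]=\sum_{a,k}\dim V^{a,k}\,q^at^k,\qquad\text{and put } z=qt.
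\]
The index $k$ is the cohomological degree, and it governs the Koszul
sign rule. Degrees of maps are written as monomials. For an odd symbol
$\eta$ of degree $z$ with $\eta^2=0$, let $V[\eta]=V\oplus\eta V$. The
\textbf{mixed Hodge polynomial} of $X$ is
\[
  \MH(X)=\sum_{a,k}\dim\gr^W_{2a}\HH^k(X,\QQ)\,q^at^k.
\]

\subsection{The Gysin complex}
\label{sec_complex}

A set $I\subset T$ is \textbf{allowed} if it is independent and
contains no circuit. For such a set, the group
\[
  L_I=\langle\omega_j\mid j\notin I\rangle/\langle\beta_i\mid i\in I\rangle
\]
is free by Lemma \ref{matroid}. Let $\cC=\bigoplus_I\bigwedge L_I$,
where the sum is over allowed sets and $\bigwedge^kL_I$ has degree
$z^k(zt)^{\#I}$. When $i\notin I$ and $I\cup\{i\}$ is allowed,
contraction with the linear form ``coefficient of $\omega_i$'' induces
a map $\partial_i:\bigwedge L_I\to\bigwedge L_{I\cup\{i\}}$.
Contractions anticommute, so $d=\sum\partial_i$ is a differential on
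$\cC$, of degree $t$.

\begin{proposition}
  \label{gysin}
  The graded pieces of the weight filtration on $\HH^*(X,\QQ)$ are sums
  of Tate structures, and $\MH(X)=[\HH(\cC\otimes\QQ)]$. If
  $[\HH(\cC\otimes\kk)]$ is the same for all fields $\kk$, then
  $\HH^*(X,\ZZ)$ is torsion-free.
\end{proposition}
\begin{proof}
  Let $X_I$ be the set where $x_i$ vanishes exactly for $i\in I$. As no
  circuit is resonant, $X_I$ is non-empty exactly when $I$ is allowed.
  There is then no relation $\lambda$ in \eqref{chart}. So the divisors
  $x_i=0$ cross normally, and $X_I$ is the product of an affine space
  and of a torus with character lattice $L_I$. Hence
  $\HH^*(X_I,\ZZ)=\bigwedge L_I$, where $\omega_j$ is the normalized
  class of $d\log x_j$.

  Filter $X$ by the open sets $\bigcup_{\#I\le n}X_I$. The Gysin
  sequences of these open sets are exact sequences of mixed Hodge
  structures \cite{ps}, and they form an exact couple. The first page
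  of its spectral sequence is $\cC$. The term $\bigwedge^kL_I$ lies in
  degree $k+2\#I$ and is a sum of copies of $\QQ(-k-\#I)$ after
  tensoring with $\QQ$. The first differential is the sum of the
  residue maps, which are the $\partial_i$.

  The differential $d_n$ raises the degree by $1$ and $\#I$ by $n$. For
  $n\ge2$ it changes the weight, so it vanishes over $\QQ$. Under the
  last hypothesis, the second page over $\ZZ$ is torsion-free by
  universal coefficients. The higher differentials then vanish over
  $\ZZ$ as well.
\end{proof}

\subsection{The recursion}

Root $\widetilde T$ at a vertex $o$ of $T$. Every vertex $v$ of
$\widetilde T$ receives twelve polynomials
\[
  e,\ f,\ g,\ h,\ p,\ p^0,\ s,\ b,\ s^-,\ s^+,\ b^+,\ \chi .
\]
For a frozen leaf, $f=g=h=\chi=0$ and the eight others are $1+z$. For
$v\in T$, a bar denotes the product over the children $c$ of $v$,
including $v^*$ if $v\in F$. For example $\bar p=\prod_cp_c$, and an
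empty product is $1$. Put
\begin{equation}
  \label{rrho}
  r=\bar b+\frac{\bar s-\bar s^-}{z},\qquad
  \rho=\frac{\bar s^--\bar s^+}{1-z^2}+\frac{\bar b^+-\bar\chi}{1+z},
\end{equation}
and define successively
\begin{gather}
  g_v=\sum_ch_c\prod_{c'\neq c}p_{c'},\quad
  f_v=g_v+(z-t)(\bar p-\bar p^0),\quad
  e_v=f_v+(1+z)\bar p^0,\label{rec1}\\
  h_v=zt\,\bar g,\quad s^-_v=e_v-zr,\quad s_v=s_v^-+z^2\rho,\quad
  b_v=s_v+z\bar\chi,\label{rec2}\\
  p^0_v=s_v+zt\Big(\frac{\bar e-\bar f}{1+z}-r+z\rho+\bar\chi\Big),\quad
  p_v=p^0_v+z\bar\chi+zt\,\frac{\bar f-\bar g}{z-t},\label{rec3}\\
  s_v^+=s_v-\rho,\quad b_v^+=b_v-\rho,\quad
  \chi_v=f_v-z(\bar b-\bar s-\bar b^++\bar s^+).\label{rec4}
\end{gather}

\begin{theorem}
  \label{main_cohom}
  Assume that $X$ is smooth and that $(T,F)$ is centered, with center
  $o$. Then $\HH^*(X,\ZZ)$ is torsion-free and $\MH(X)=p_o$.
\end{theorem}
\begin{proof}
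  The next two sections show that $[\HH(\cC\otimes\kk)]=p_o$ for every
  field $\kk$; this is the case $v=o$ of Proposition \ref{induction}.
  They also show that all the divisions are exact. The theorem then
  follows from Proposition \ref{gysin}.
\end{proof}

The theorem applies to $X_T^\varphi$ in all the cases of Lemma
\ref{centered}. It also applies, with any root, when $F=T$. This is the
case of principal coefficients, to which the computation for any
cluster variety of really full rank with quiver $T$ is reduced in
\cite{ls2}.

\section{Linear algebra of junctions}

In this section and the next one, everything is over a fixed field
$\kk$. Subspaces are bigraded and maps are homogeneous.

\subsection{Definitions}

A \textbf{junction} $J$ consists of a finite-dimensional space $E$, an
operator $\Theta$ of degree $z$ with $\Theta^2=0$, subspaces
$S\subset B\subset E$, and a map $\nu:S\to E/B$ of degree $z^{-1}$. Its
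\textbf{graph} is
\[
  K=\{m_0+\eta m_1\mid m_0\in S,\ m_1\equiv\nu m_0\bmod B\}\subset E[\eta].
\]
Every $\kk[\eta]$-submodule of $E[\eta]$ is the graph of a unique
junction on $(E,\Theta)$. Let $R\supset B$ be the space of all the
$m_1$ that occur in $K$, and let
\[
  S^-=\ker\nu,\qquad B^+=\{x\in B\mid\Theta x\in B\},\qquad S^+=S\cap B^+.
\]
The space $B^+$ is stable by $\Theta$. Write $s,b,s^-,s^+,b^+$ for the
polynomials of $S,B,S^-,S^+,B^+$, and let $\chi=[\HH(B^+,\Theta)]$. A
junction is
\begin{itemize}
\item \textbf{full} if both $\nu$ and $\Theta$ map $S$ onto $E/B$,
\item \textbf{null} if $\nu$ is injective and $\Theta$ is injective on $R$,
\item \textbf{good} if it is the direct sum of a full junction
  $J^\circ$ and a null junction $J^\bullet$,
\item \textbf{tight} if $B^+=S^++\Theta S^+$.
\end{itemize}

The \textbf{product} of two junctions has $E=E_1\otimes E_2$,
$S=S_1\otimes S_2$ and $B=B_1\otimes B_2$. The maps $\Theta$ and $\nu$
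are given by the Leibniz rule with Koszul signs. The graph is spanned
by $\eta B$ and by the products of an element of $K_1$ and an element
of $K_2$.

\begin{lemma}
  \label{multiplicative}
  For a product, $S^\pm=S_1^\pm\otimes S_2^\pm$ and
  $B^+=B_1^+\otimes B_2^+$. Hence $s,b,s^\pm,b^+$ and $\chi$ are
  multiplicative. If $J_1$ is null, the product is null. If $J_1$ is
  tight and $B_2=S_2$, the product is tight.
\end{lemma}
\begin{proof}
  The two terms of the Leibniz rule lie in the independent subspaces
  $(E_1/B_1)\otimes B_2$ and $B_1\otimes(E_2/B_2)$ of $E/B$. This gives
  the first statement, and the K\"unneth formula gives the second one.

  If $J_1$ is null, then $S^-=0$ and $R\subset R_1\otimes E_2$. On the
  latter space $\Theta$ is injective, as one sees on the component of
  lowest degree in the second factor.

  In the last case, $S_2^+=B_2^+$ is stable by $\Theta$. So
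  $\Theta S_1^+\otimes S_2^+\subset S^++\Theta S^+$.
\end{proof}

\subsection{Good junctions}

\begin{lemma}
  \label{chains}
  In a full junction, $S$ has a basis which is a union of chains
  $u_0,\dots,u_k$ such that
  \[
    \nu u_0=0,\qquad \nu u_i\equiv\Theta u_{i-1}\bmod B\quad(0<i\le k),
    \qquad \Theta u_k\in B,
  \]
  and such that the $\Theta u_i$ with $i<k$ form a basis of $E/B$. If
  $S^<$ is the span of the $u_i$ with $i<k$, then
  \[
    S=S^+\oplus S^<,\qquad B=B^+\oplus S^<,\qquad
    E=B^+\oplus S^<\oplus\Theta S^<.
  \]
\end{lemma}
\begin{proof}
  The homogeneous pieces of $S$ and $E/B$, with the maps $\Theta$ and
  $\nu$, form representations of zigzag quivers of type $\TA$. By
  Gabriel's theorem, they are sums of intervals. Both maps being onto,
  each interval has its two ends in $S$, and so gives a chain. The
  decompositions hold because $\Theta:S^<\to E/B$ is bijective.
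\end{proof}

\begin{proposition}
  \label{product_good}
  A product of good junctions is good.
\end{proposition}
\begin{proof}
  By Lemma \ref{multiplicative}, one can assume that $J_1$ and $J_2$
  are full. Choose chains as in Lemma \ref{chains}. For $n=1,2$, let
  $W_n=\Theta S_n^<$, and let $G_n$ be a complement of $S_n^+$ in
  $B_n^+$. Thus $B_n=S_n\oplus G_n$ and $E_n=B_n\oplus W_n$.

  Consider a chain $u_0,\dots,u_k$ of $J_1$ and a chain
  $u'_0,\dots,u'_\ell$ of $J_2$. Put $w_i=\Theta u_i$ for $0\le i<k$
  and $w_{-1}=w_k=0$, and define $w'_j$ in the same way. Let
  $\varepsilon=\pm1$ be the common parity of the $u_i$, and put
  \[
    a_{ij}=w_i\otimes u'_j,\qquad a'_{ij}=\varepsilon\,u_i\otimes w'_j,\qquad
    n_{ij}=a_{i-1,j}+a'_{i,j-1}.
  \]
  Modulo $B$, one has
  \begin{equation}
    \label{two_maps}
    \Theta(u_i\otimes u'_j)\equiv a_{ij}+a'_{ij},\qquad
    \nu(u_i\otimes u'_j)\equiv n_{ij}.
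  \end{equation}
  The vectors $U_m=\sum_{i+j=m}u_i\otimes u'_j$, for
  $0\le m\le k+\ell$, therefore satisfy $\nu U_0=0$,
  $\nu U_m\equiv\Theta U_{m-1}$ and $U_{k+\ell}\in B^+$.

  Taking all pairs of chains together, let $S^\circ$ be the span of the
  $U_m$. Let $S^\bullet$ be the span of the $u_i\otimes u'_j$ with
  $i<k$ and $j>0$, and let $N$ be the span of the corresponding
  $n_{ij}$. Define
  \begin{align*}
    B^\circ&=S^\circ+B^+, & E^\circ&=B^\circ+\Theta S^\circ,\\
    B^\bullet&=S^\bullet\oplus(S_1^<\otimes G_2)\oplus(G_1\otimes S_2^<), &
    R^\bullet&=B^\bullet+N.
  \end{align*}
  Exactly one pair $(i,j)$ on each antidiagonal is omitted from
  $S^\bullet$. So $S=S^\circ\oplus S^\bullet$, and then
  $B=B^\circ\oplus B^\bullet$. We claim that the following vectors form
  a basis of $E/B$:
  \begin{itemize}
  \item the $\Theta U_m$ for $m<k+\ell$,
  \item the images by $\Theta$ of a basis of $B^\bullet$,
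  \item the $n_{ij}$ and the $\Theta n_{ij}$ for $i<k$ and $j>0$.
  \end{itemize}

  Modulo $B$, the operator $\Theta$ maps $S_1^<\otimes G_2$ and
  $G_1\otimes S_2^<$ bijectively to $W_1\otimes G_2$ and
  $G_1\otimes W_2$.

  For one pair of chains, the $a_{ij}$ and $a'_{ij}$ span a space of
  dimension $2k\ell+k+\ell$. This is also the total number of vectors
  $\Theta U_m$, $\Theta(u_i\otimes u'_j)$ and $n_{ij}$ in the list.
  Since $\nu U_m\equiv\Theta U_{m-1}$, these vectors span all the
  vectors \eqref{two_maps}. In the quotient by the latter, one has
  $a'_{ij}=-a_{ij}$, $a_{i0}=0$ and $a_{kj}=0$, as well as
  $a_{ij}=a_{i+1,j-1}$ for $i<k$ and $j>0$. So this quotient is zero.
  We thus have a basis of
  $(W_1\otimes S_2)\oplus(S_1\otimes W_2)$.

  Finally, the component of $\Theta n_{ij}$ in $W_1\otimes W_2$ is
  $\varepsilon(w_i\otimes w'_{j-1}-w_{i-1}\otimes w'_j)$. These
  components form a basis of $W_1\otimes W_2$, by triangularity in $i$.
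  The claim is proved.

  It follows that $E=E^\circ\oplus R^\bullet\oplus\Theta R^\bullet$,
  that $\Theta$ is injective on $R^\bullet$, and that $\nu$ is
  injective on $S^\bullet$. So $(E^\circ,S^\circ,B^\circ)$ is a full
  summand of the product, and
  $(R^\bullet\oplus\Theta R^\bullet,S^\bullet,B^\bullet)$ is a null
  complement.
\end{proof}

\begin{lemma}
  \label{numerics}
  Let $J$ be good, and define $r$ and $\rho$ by \eqref{rrho} from the
  polynomials of $J$. Then
  \begin{itemize}
  \item[(a)] $[R]=r$, $[\Theta E^\circ]=z\rho$,
    $[\HH(E^\circ,\Theta)]=\chi$ and
    $[B^\bullet/S^\bullet]=b-s-b^++s^+$;
  \item[(b)] $R\cap\Theta R=\Theta E^\circ$,
    $[R\cap\ker\Theta]=z\rho+\chi$ and
    $(R+\Theta R)\cap\Theta E=\Theta R$;
  \item[(c)] $J$ is tight if and only if
    $E^\circ=S^\circ+\Theta S^\circ$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The equality $[R]=r$ comes from $R/B\simeq S/S^-$. In a null junction
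  one has $S^-=0$ and $R\cap\ker\Theta=0$, hence $B^+=0$. So $S^\pm$
  and $B^+$ lie in $J^\circ$.

  Apply Lemma \ref{chains} to $J^\circ$. The space $S^-$ is spanned by
  the first vectors of the chains, and $S^+$ by the last ones. So
  $s^--s^+=(1-z^2)[S^<]$. Moreover $[\Theta B^+]=z(b^+-\chi)/(1+z)$ and
  $B^\circ/S^\circ\simeq B^+/S^+$. With
  $E^\circ=B^+\oplus S^<\oplus\Theta S^<$, this gives (a). Part (b)
  follows from $R^\circ=E^\circ$ and $R^\bullet\cap\ker\Theta=0$.

  If $J$ is tight, the same decomposition gives
  $E^\circ=S^\circ+\Theta S^\circ$. Conversely, let $x+\Theta x'\in B^+$
  with $x,x'\in S^\circ$. Then $\Theta x\in B$ and $\Theta x'\in B$, so
  $x$ and $x'$ lie in $S^+$.
\end{proof}

\section{Induction along the tree}

\subsection{Three complexes for each vertex}

For $v\in T$, let $T_v$ be the subtree formed by $v$ and its
descendants, with their frozen leaves. We use the following complexes
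over $\kk$:
\begin{itemize}
\item $\cA_v$ is the Gysin complex of $T_v$, so that
  $\cA_o=\cC\otimes\kk$;
\item $\cU_v$ is the quotient of $\cA_v$ by the terms with $v\in I$;
\item $\cY_v$ is the Gysin complex of $T_v$ with one more frozen leaf
  attached to $v$, whose generator is denoted by $\eta$.
\end{itemize}
For a frozen leaf $v$, put $\cA_v=\cU_v=\kk[\omega_v]$ and
$\cY_v=\cU_v[\eta]$. In all cases, dropping the terms with $v\in I$
gives a projection $\cY_v\to\cU_v[\eta]$.

Let $\cM$ be either $\cY_v$, or $\cU_v$ with $\eta$ standing for
$\omega_v$. Multiplication by $\eta$ anticommutes with $d$. A set $I$
is \textbf{special} if $\eta=0$ in $L_I\otimes\kk$. The special terms
form a subcomplex $\cM^\spe$, and one has
\[
  \ker\eta=\eta\cM\oplus\cM^\spe,\qquad \eta\cM\simeq\cM/\ker\eta.
\]
With $P=\HH(\cM/\ker\eta)$, there is thus a long exact sequence
\begin{equation}
  \label{les}
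  \HH(\cM)\longrightarrow P\xrightarrow{\ (N,\kappa)\ }
  \eta P\oplus\HH(\cM^\spe)\longrightarrow\HH(\cM).
\end{equation}
Here $N:P\to P$ has degree $q^{-1}$, so it is even and nilpotent. Let
$P^0$ be the kernel of $(N,\kappa)$.

For $\cM=\cY_v$, the special sets are those containing a circuit of
$T_v$, by Lemma \ref{matroid}. Such a circuit contains $v$. It follows
that $\cY_v/\ker\eta=\cA_v$. In this case we write $P_v$, $P_v^0$,
$N_v$ and $\kappa_v$.

Say that $\cM$ is \textbf{formal} if every class in $\HH(\cM)$ killed
by $\eta$ has a representative killed by $\eta$. As $\HH(\cM)$ is the
sum of a free and a trivial $\kk[\eta]$-module, there is then a
$\kk[\eta]$-linear choice of representatives $\HH(\cM)\to\cM$.

\begin{lemma}
  \label{formal}
  The complex $\cM$ is formal if and only if, for $x\in P$, the
  conditions $\kappa x=0$ and $Nx\in P^0$ imply $x\in P^0$. In this
  case $P^0=\bigcap_{n\ge0}\ker(\kappa N^n)$ and
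  $[\eta\HH(\cM)]=z[P^0]$. If moreover $\gamma$ is the polynomial of
  the homology of $\eta$ acting on $\HH(\cM)$, then
  \[
    [\HH(\cM)]=(1+z)[P^0]+\gamma,\qquad
    \gamma=[\HH(\cM^\spe)]+(z-t)([P]-[P^0]).
  \]
\end{lemma}
\begin{proof}
  Let $m\in\HH(\cM)$ have image $m'\in P^0$. It has a representative
  killed by $\eta$ exactly when $m'=0$. By \eqref{les}, one has
  $\eta m=0$ exactly when $m'=Nx$ for some $x$ with $\kappa x=0$. This
  gives the criterion and the value of $[\eta\HH(\cM)]$, hence also the
  first formula. The description of $P^0$ follows from the criterion,
  by induction on the least $n$ such that $N^nx=0$. For the second
  formula, \eqref{les} gives
  \[
    [\HH(\cM)]=[P^0]+z[P]+[\HH(\cM^\spe)]-t([P]-[P^0]).
  \]
\end{proof}

Let $E_v=\HH(\cU_v)$, with $\Theta=\omega_v$. Let $K_v$ be the image of
$\HH(\cY_v)$ in $E_v[\eta]$, and let $J_v$ be the junction with graph
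$K_v$. Its space $S_v$ is the image of $P_v^0$ in $E_v$.

\begin{proposition}
  \label{induction}
  Assume that $o$ is a center. For every vertex $v$ of $\widetilde T$:
  \begin{itemize}
  \item[(a)] $\cU_v$ and $\cY_v$ are formal, and $B_v$ is the image of
    $P_v$ in $E_v$;
  \item[(b)] one has $e_v=[E_v]$, $f_v=[\HH(E_v,\Theta)]$,
    $g_v=[\HH(\cU_v^\spe)]$, $h_v=[\HH(\cY_v^\spe)]$, $p_v=[P_v]$ and
    $p_v^0=[P_v^0]$, and $s_v,b_v,s_v^-$ are the polynomials of $J_v$;
  \item[(c)] if $v\neq o$, then $J_v$ is good and tight, and
    $s_v^+,b_v^+,\chi_v$ are its remaining polynomials.
  \end{itemize}
\end{proposition}
\begin{proof}
  For a frozen leaf, $S_v=B_v=E_v=\kk[\omega_v]$ and everything is
  clear. For $v\in T$, one assumes the proposition for the children of
  $v$. The induction step is made of the three lemmas below.
\end{proof}

In these lemmas, $J=(E,\Theta,S,B,\nu)$ is the product of the $J_c$
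over the children $c$ of $v$, and its graph $K$ is viewed in
$E[\omega_v]$. By Proposition \ref{product_good}, $J$ is good. By Lemma
\ref{multiplicative}, its polynomials are $\bar s$, $\bar b$,
$\bar s^\pm$, $\bar b^+$ and $\bar\chi$. One also has $[E]=\bar e$ and
$[\HH(E,\Theta)]=\bar f$.

\subsection{Gluing the branches}

The terms of $\cU_v$ where $I$ contains no child of $v$ form a quotient
complex $(\bigotimes_c\cU_c)[\omega_v]$. This gives a map
$E_v\to E[\omega_v]$, which will be written $m\mapsto m_0+\omega_vm_1$.

\begin{lemma}
  \label{step1}
  The complex $\cU_v$ is formal, and \eqref{rec1} gives the values
  stated in Proposition \ref{induction}. The map $E_v\to E[\omega_v]$
  has image $K$, and has a $\kk[\omega_v]$-linear section over $K$.
\end{lemma}
\begin{proof}
  Identify the generator $\eta$ of every $\cY_c$ with $\omega_v$. A set
  $I$ indexing a term of $\cU_v$ is a union of sets $I_c$ allowed for
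  the $\cY_c$. The spans of the families $(\beta_i)_{i\in I_c}$ are in
  direct sum exactly when at most one of them contains $\omega_v$. So
  the only constraint is that at most one $I_c$ is special. Therefore
  \[
    \cU_v/\ker\omega_v=\bigotimes_c\cA_c,\qquad
    \cU_v^\spe=\bigoplus_c\Big(\cY_c^\spe\otimes\bigotimes_{c'\neq c}\cA_{c'}\Big),
  \]
  and multiplication is a map of complexes
  $\bigotimes_c\cY_c\to\cU_v$. By the Leibniz rule, the sequence
  \eqref{les} for $\cU_v$ has $P=\bigotimes_cP_c$, $N=\sum_cN_c$ and
  $\kappa=(\kappa_c)_c$.

  Suppose that $\kappa x=0$ and $Nx\in\bigotimes_cP_c^0$. Fix $c$ and
  put $N'=N-N_c$, which commutes with $N_c$ and $\kappa_c$. Since $N_c$
  and $\kappa_c$ kill $Nx$, one has
  $\kappa_cN_c^nx=-N'\kappa_cN_c^{n-1}x$ for $n\ge1$. So
  $\kappa_cN_c^nx=0$ for all $n$ and all $c$. Lemma \ref{formal} for
  the $\cY_c$ gives $x\in\bigotimes_cP_c^0$. This shows that
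  $P^0=\bigotimes_cP_c^0$ and that $\cU_v$ is formal. The formulas of
  Lemma \ref{formal} are then \eqref{rec1}.

  By \eqref{les}, the space $E_v$ is now spanned by products of classes
  of the $\cY_c$, by the image of $\omega_vP$ and by the image of
  $\HH(\cU_v^\spe)$. In $E[\omega_v]$, these give respectively the
  products of elements of the $K_c$, the space $\omega_vB$ (by
  statement (a) for the children), and zero (a special $I_c$ contains
  $c$). So the image is $K$.

  Finally, $K$ is the sum of a free module and of a trivial module
  contained in $\omega_vB$. The trivial summand lifts to the image of
  $\omega_vP$, which is killed by $\omega_v$. This gives the section.
\end{proof}

\subsection{Adding the vertex}

\begin{lemma}
  \label{step2}
  Statements (a) and (b) of Proposition \ref{induction} hold for $v$.
  Moreover $K_v$ is the kernel of
  \[
    \delta:E_v[\eta]\to E,\qquad \delta(m+\eta m')=m_1+\Theta m'_1.
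  \]
\end{lemma}
\begin{proof}
  The terms of $\cY_v$ with $v\in I$ form a subcomplex $\cD$, with
  quotient $\cU_v[\eta]$. In these terms, the relation $\beta_v=0$
  reads $\eta=-\sum_c\omega_c$. So $\cD$ is $\bigotimes_c\cU_c$, with
  degrees multiplied by $zt$, and $\eta$ acts on it as $-\Theta$. The
  element $\eta$ vanishes exactly when every $\omega_c$ does. Hence
  $\cY_v^\spe=\bigotimes_c\cU_c^\spe$ with the same shift, which gives
  $h_v$.

  The $\cU_c$ being formal, there is a $\Theta$-linear choice of
  representatives $\sigma:E\to\cD$. The connecting map is induced by
  $\partial_v$, and sends $m\in E_v$ to $m_1$. One can therefore
  choose, linearly in $m$, an element $\tilde m\in\cY_v$ which lifts a
  cocycle of $\cU_v$ representing $m$ and satisfies
  $d\tilde m=\sigma(m_1)$. Then $d(\eta\tilde m)=\sigma(\Theta m_1)$.
  This defines a $\kk[\eta]$-linear map from the two-term complex
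  $\delta:E_v[\eta]\to E$ to $\cY_v$. It is a quasi-isomorphism by the
  five lemma. So $K_v=\ker\delta$, and as modules
  \begin{equation}
    \label{cohomY}
    \HH(\cY_v)\simeq K_v\oplus E/(R+\Theta R),
  \end{equation}
  where the degrees in the second summand are multiplied by $zt$.

  A class killed by $\eta$ is represented in the two-term complex by
  $\eta m'+x$, where $x\in E$ and $\Theta x\in R+\Theta R$. By Lemma
  \ref{numerics}(b), one can change $x$ by an element of $R$ so that
  $\Theta x=0$. So $\cY_v$ is formal.

  If $m\in B_v$, then $\eta\tilde m$ is a cocycle, so $\tilde m$
  defines a class in $P_v$ with image $m$. Conversely, the map
  $\eta P_v\to\HH(\cY_v)$ shows that the image of $P_v$ lies in $B_v$.
  This proves (a).

  From $K_v=\ker\delta$, one reads
  \[
    S_v^-=\{m\mid m_1=0\},\quad S_v=\{m\mid m_1\in\Theta R\},\quad
    B_v=\{m\mid\Theta m_1=0\}.
  \]
  The map $m\mapsto m_1$ has degree $z^{-1}$ and image $R$. Lemma
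  \ref{numerics} then gives the rest of \eqref{rec2}.

  By Lemma \ref{formal}, \eqref{cohomY} and Lemma \ref{numerics}(b),
  \[
    z[P_v^0]=[\eta\HH(\cY_v)]=zs_v+zt\,([\Theta E]-[\Theta R]).
  \]
  Here $[\Theta E]=z(\bar e-\bar f)/(1+z)$ and
  $[\Theta R]=z(r-z\rho-\bar\chi)$, which gives $p_v^0$.

  The homology of $\eta$ on $K_v$ is $\eta B_v/\eta S_v$, with
  polynomial $z^2\bar\chi$. The module $R+\Theta R$ is the sum of
  $E^\circ$ and of a free submodule of $E^\bullet$. So the second
  summand of \eqref{cohomY} contributes $zt(\bar f-\bar\chi)$ to the
  homology. Lemma \ref{formal} now gives
  \[
    z^2\bar\chi+zt(\bar f-\bar\chi)=h_v+(z-t)([P_v]-p_v^0),
  \]
  which is the formula for $p_v$ in \eqref{rec3}.
\end{proof}

\subsection{Vertices other than the center}

\begin{lemma}
  \label{step3}
  Statement (c) of Proposition \ref{induction} holds for $v$.
\end{lemma}
\begin{proof}
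  Let $v\neq o$. If $B_c\neq S_c$ for a child $c$, then
  $P_c\neq P_c^0$. So $\kappa_c\neq0$ by Lemma \ref{formal}, and $T_c$
  has a circuit containing $c$. If this happened for two children, the
  union of the two circuits would be a circuit of $T$ with support in
  $T_v$. This is excluded, because $o$ is a center. So $J$ is tight by
  Lemma \ref{multiplicative}, and $E^\circ=S^\circ+\Theta S^\circ$.

  Let $K^\circ$ and $K^\bullet$ be the graphs of $J^\circ$ and
  $J^\bullet$. Using the section of Lemma \ref{step1}, write
  $E_v=E_v^\circ\oplus K^\bullet$, where $E_v^\circ$ is the inverse
  image of $K^\circ$. The map $\delta$ respects the decompositions of
  $E_v$ and $E$, so $J_v$ splits accordingly. On $K^\bullet$, the map
  $m\mapsto\Theta m_1$ is injective. This summand thus has $S=B=0$, and
  is null.

  The map $m\mapsto\Theta m_1$ identifies $E_v^\circ/B_v$ with
  $\Theta E^\circ$. One has $(\omega_vm)_1=m_0$. So the two maps $\nu$
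  and $\omega_v$ from $S_v$ to $E_v^\circ/B_v$ become
  \[
    m\mapsto-m_1\qquad\text{and}\qquad m\mapsto\Theta m_0.
  \]
  The first one is onto, because $R^\circ=E^\circ$. As $J^\circ$ is
  full, every $m_0\in S^\circ$ occurs in $K^\circ$ with some
  $m_1\in\Theta S^\circ$. Hence $m\mapsto m_0$ maps $S_v$ onto
  $S^\circ$. The second map then has image
  $\Theta S^\circ=\Theta E^\circ$. So the summand $E_v^\circ$ is full,
  and $J_v$ is good.

  The map $m\mapsto m_1$ identifies $E_v^\circ/S_v$ with
  $E^\circ/\Theta E^\circ$. It sends $\omega_vS_v$ onto $S^\circ$, which
  spans this quotient. So $E_v^\circ=S_v+\omega_vS_v$, and $J_v$ is
  tight by Lemma \ref{numerics}(c).

  Multiplication by $\omega_v$ maps both $S_v$ and $B_v$ onto
  $E_v^\circ/B_v$, whose polynomial is $z\rho$. The kernels are $S_v^+$
  and $B_v^+$, which gives $s_v^+$ and $b_v^+$. By Lemma
  \ref{numerics}(a),
  \[
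    [\HH(B_v^+,\omega_v)]=[\HH(E_v^\circ,\omega_v)]
    =f_v-[\HH(K^\bullet,\omega_v)]=f_v-z[B^\bullet/S^\bullet],
  \]
  and this is the formula for $\chi_v$ in \eqref{rec4}.
\end{proof}

This ends the proof of Proposition \ref{induction} and of Theorem
\ref{main_cohom}.

\section{Cohomology: examples}

In this section $F$ is empty and no circuit is resonant. Put
\[
  \pi_m=\sum_{i=0}^mz^{2i},\qquad \theta_m=t^{2m+1}\sum_{i=m+1}^{2m+1}q^i.
\]

\subsection{Linear trees}

Root $\TA_n$ at one end. By induction on $n$, the recursion gives the
following values at the root.
\[
\begin{array}{c|cccccc}
  n & e & f & g & h & p & p^0=s\\ \hline
  2m & 1+z+\dots+z^{2m} & z^{2m} & (zt)^m & 0 & \pi_m & \pi_m\\
  2m+1 & (1+z)\pi_m & 0 & 0 & (zt)^{m+1} & \pi_m+\theta_m & \pi_m
\end{array}
\]
\[
\begin{array}{c|ccccc}
  n & b & s^- & s^+ & b^+ & \chi\\ \hline
  2m & \pi_m & 1 & z^{2m} & z^{2m} & z^{2m}\\
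  2m+1 & \pi_m+z^{2m+1} & 1 & z^{2m} & (1+z)z^{2m} & 0
\end{array}
\]

\begin{corollary}
  Let $T=\TA_n$ with $n=2m+1$. For $0\le i\le m$, the group
  $\HH^{2i}(X)$ is $\QQ(-2i)$, and it is spanned over $\CC$ by the
  $i$-th power of the Weil-Petersson form $\WP$. The graded pieces of
  $\HH^n(X)$ are $\QQ(-m-1),\dots,\QQ(-n)$, each occurring once. All
  the other groups vanish.
\end{corollary}
\begin{proof}
  One has $\MH(X)=\pi_m+\theta_m$. The form
  $\WP=\sum_j\pm\, d\log x_j\,d\log x_{j+1}$ is regular on $X$ by
  \cite[\S5.1]{chapoton}. On the open torus it is an invariant form of
  rank $2m$. So the class of $\WP^i$ is non-zero for $i\le m$.
\end{proof}

This proves \cite[Conj.~7.1]{chapoton}, with the direct sum given there
for $\HH^n$ read as a list of graded pieces. That reading is necessary.

\begin{remark}
  Let $n=3$, with coefficients $(\alpha,1,1)$. The form
  $d\log x_1\,d\log x_2\,d\log x_3$ is regular on $X$. By
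  \cite[\S2]{ls1}, it spans the last step of the Hodge filtration of
  $\HH^3$. Its period on the compact torus is $(2\pi\sqrt{-1})^3$. Let
  $x_2$ follow a path from $-1$ to $-1/\alpha$ in $\CC^*$, and impose
  $|x_1|=|x'_1|$ and $|x_3|=|x'_3|$. This defines a $3$-sphere, with
  period $\pm(2\pi\sqrt{-1})^2\log\alpha$. If $\HH^3$ were a sum of
  pure structures, the ratio of these periods would be rational. So
  $\HH^3$ is not split unless $\alpha$ is a root of unity.
\end{remark}

\subsection{Trees of types $\TD$ and $\TE$}

For a star-shaped tree rooted at its branch point, one step of the
recursion applied to the tables above gives the answer. For
$\TD_{2m+3}$ one finds
\[
  \MH(X)=(1+z^2t)\pi_m+(1+z)z^{2m+2},
\]
in agreement with \cite[\S7.2]{chapoton}. The generic fibers of
$\TD_{2m+4}$ and $\TE_7$ were not treated there. For them one finds
respectively
\begin{align*}
  \MH(X)&=(1+z^2t)\pi_m+(1+z)^2z^{2m+2}+2zt(1+z)\theta_m,\\
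  \MH(X)&=\pi_3+z^7+z^3t+z^3t(1+z^2)(z+t).
\end{align*}
The generic fibers of $\TA_7$ and $\TE_7$ have the same number of
points \cite{chapoton}. Their cohomology differs: $\HH^5$ vanishes for
the first one and has rank $2$ for the second one.

\subsection{Star-shaped orange trees}

Let $T$ have one branch of length $1$ and branches of lengths
$2m_1,\dots,2m_k$, and put $M=\sum m_i$. Then
\[
  \MH(X)=(1+t)\pi_{M+1}+zt\prod_{i=1}^k(1+z+\dots+z^{2m_i})
  -t(1+z+z^2)\prod_{i=1}^k\pi_{m_i}.
\]
For $\TE_6$ and $\TE_8$, this gives $\pi_3+z^3t$ and $\pi_4+z^3t+z^5t$,
as in \cite[\S6.2]{chapoton}. For three branches of length $2$, it
gives $\pi_4+z^3t(3+2z+3z^2)$. In this last case $\HH^5(X,\ZZ)$ is free
of rank $2$.

\end{document}
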